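# The five types of 2-Gorenstein I-surfaces: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coughlan, Franciosi, Pardini and Rollenske divided the 2-Gorenstein stable surfaces with $K^2=1$ and $\chi=3$ into four types. We give a shorter, computer-free classification by asking whether a canonical section is a zero divisor in the canonical ring. It proves the stated properties of the four types, and it shows that a fifth type is missing from their list. The fifth type gives a new irreducible component of the moduli space and a new boundary divisor of the Gieseker component.

## 1. Introduction

We work over $\mathbb C$. An *I-surface* is a stable surface $X$ with $K_X^2=1$ and $\chi(\mathcal O_X)=3$ whose canonical ring $R=\bigoplus_n H^0(\omega_X^{[n]})$ has Hilbert series
$$h(\tau)=\frac{1+\tau^5}{(1-\tau)^2(1-\tau^2)}.$$
Thus $\dim R_1=2$, $\dim R_n=3+\binom n2$ for $n\ge2$, and $H^1(\mathcal O_X)=0$. It is *2-Gorenstein* if $L=\omega_X^{[2]}$ is invertible. Let $\overline{\mathfrak M}$ be the moduli space of I-surfaces. The *smoothable* ones form the closure of the Gieseker moduli space, called the Gieseker component.

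**Previous results.** Gorenstein I-surfaces are hypersurfaces of degree 10 in $\mathbb P(1,1,2,5)$ [FPR]. Those with one $\frac14(1,1)$ point form a divisor [FPRR]. Theorem 1.1 of [CFPR] states that every 2-Gorenstein I-surface has one of the types A, B, DD, DE below.

That proof is the only one I know. It uses a classification of generalised spin curves of genus two [CFPR2] and lifts their equations with computer algebra. Non-reduced canonical curves need a separate gluing analysis.

**The list in [CFPR] is incomplete, so that theorem is false as stated.** Section 2 gives a counterexample that is independent of the rest of this paper. We prove the corrected theorem below, which contains all the other assertions of the original.

A *singular K3 surface* is a projective slc surface with $\omega\cong\mathcal O$ and $H^1(\mathcal O)=0$. A *singular Enriques surface* is the quotient of one by an involution that has finitely many fixed points and negates the 2-form. As in [CFPR], a component that is not $S_2$ is described through its $S_2$-fication.

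**Theorem.** *The 2-Gorenstein I-surfaces form five disjoint irreducible families.*

* **A.** *The slc hypersurfaces of degree 10 in $\mathbb P(1,1,2,5)$ that miss $(0:0:0:1)$. They are smoothable, have 28 moduli, and include all Gorenstein I-surfaces. The non-Gorenstein ones form an irreducible divisor, whose general member has one singular point, of type $\frac14(1,1)$.*
* **B.** *Unions of a singular Enriques surface and a singular K3 surface. They have 27 moduli, are smoothable, and are not complete intersections.*
* **DD.** *Reducible complete intersections of bidegree $(2,10)$ in $\mathbb P(1,1,2,2,5)$. Both components are singular K3 surfaces, and the bicanonical map is a double cover of two planes. They have codimension two in the Gieseker component.*
* **DE.** *Unions of two singular K3 surfaces, with canonical ring given by (4) and (5). They have 30 moduli, none is smoothable, and their closure is an irreducible component of $\overline{\mathfrak M}$.*
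* **H (new).** *Unions of a singular K3 surface and a partial normalisation of a complete intersection of bidegree $(6,10)$ in $\mathbb P(1,2,3,4,5)$, specified in §4.3. They have 28 moduli, and their closure is an irreducible component of $\overline{\mathfrak M}$ other than the Gieseker component. The smoothable ones form an irreducible family of dimension 27.*

**What is new.** Type H and the method of classification are new. Gorenstein duality in $R$, in the spirit of linkage [PS], determines the Hilbert series of the components, and these force the equations. The classification needs no spin curves, syzygy computations or differents, and no result of [CFPR] or [CFPR2] is used.

From [CFPR] I take the shape of the models for the four known types, the smoothings of types B and DD, and the idea of specialising an involution in type DE.

**Standard facts.** Besides graded duality [BH, Ch. 3], we use the following.

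* **(F1)** On a stable surface, $H^i(\omega_X^{[n]})=0$ for $i>0$ and $n\ge2$ [Fu, Thm. 1.7].
* **(F2)** In a proper flat family whose sheaves $\omega^{[n]}$ are flat and commute with base change, being a 2-Gorenstein stable surface is an open condition. Stable surfaces have finite automorphism groups. In a stable family over a discrete valuation ring, automorphisms of the generic fibre extend to the family. See [K2].

## 2. A counterexample to the list of four types

Let $Z$ be a general Halphen surface of index two [CD, §2]. It is the blow-up of $\mathbb P^2$ at nine points, with $K_Z=-F$ for a smooth elliptic curve $F$. The system $|2F|$ is an elliptic fibration with irreducible fibres.

An exceptional curve $\Lambda$ is a bisection. Choose a smooth fibre $\Gamma$ meeting $\Lambda$ in two distinct points. Blow up one of them, with exceptional curve $E$, and keep the same names for strict transforms. Then
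$$\Lambda^2=-2,\qquad \Lambda\cdot\Gamma=1,\qquad K+\Gamma\sim(-F+E)+(2F-E)=F.$$

Contract $\Lambda$ to an $A_1$ point $p$, obtaining a surface $X_1$. The divisor $K_{X_1}+\Gamma$ pulls back to $F+\frac12\Lambda$. This has square $\frac12$. It is positive on every curve other than $\Lambda$, because horizontal curves meet $F$ and vertical curves meet $\Lambda$. So $K_{X_1}+\Gamma$ is ample.

A general elliptic K3 surface with a section has irreducible fibres, one of which is isomorphic to $\Gamma$. Contract the section, obtaining $X_2$. Again $K_{X_2}+\Gamma$ is ample of square $\frac12$, and $\Gamma$ passes through an $A_1$ point.

Glue $X_1$ to $X_2$ along $\Gamma$, matching the two $A_1$ points. This identifies the differents, both $\frac12p$, so the result $X$ is a stable surface by Kollár's gluing theorem [K1, Thm. 5.13]. At $p$ it is $\{\xi\eta=0\}/\pm1\subset\mathbb C^3/\pm1$, and elsewhere it has normal crossings. Hence $X$ is 2-Gorenstein with $K_X^2=1$. The sequence
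$$0\to\mathcal O_X\to\mathcal O_{X_1}\oplus\mathcal O_{X_2}\to\mathcal O_\Gamma\to0$$
gives $\chi(\mathcal O_X)=3$ and $H^1(\mathcal O_X)=0$. We have $\chi(\omega_X^{[n]})=3+\binom n2$, by Riemann–Roch for even $n$ and then by Serre duality for odd $n$. By (F1), $X$ is an I-surface.

The component $X_1$ is rational, has a single $A_1$ point, and has $K_{X_1}^2=-1$. It is therefore neither a singular K3 nor a singular Enriques surface, which excludes types B, DD and DE. The 2-form of $X_2$, extended by zero, is a zero divisor in $R_1$. This excludes type A, where $R$ is free over $\operatorname{Sym}R_1$.

## 3. Three lemmas

From now on $X$ is a 2-Gorenstein I-surface. By (F1), Serre duality and $H^1(\mathcal O_X)=0$, all groups $H^1(\omega_X^{[n]})$, $n\in\mathbb Z$, vanish. So $R$ is Cohen–Macaulay (CM) with canonical module $R(1)$. Thus **$R$ is a reduced Gorenstein ring**.

On Proj of a graded ring finite over $R$, the sheaf $\mathcal O(2)$ is the pull-back of $L$, and $\mathcal O(1)$ is invertible outside a finite set. The *degree* of a curve means the degree of $L$ on it.

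**Lemma 1 (double covers).** *Let $S$ be a graded CM ring, finite over $R$, with Hilbert series $(1+\tau^e)/\prod_{i=1}^3(1-\tau^{d_i})$, where*
$$(d_1,d_2,d_3,e)=(1,1,2,5),\quad(1,2,2,5)\quad\text{or}\quad(1,1,4,6).$$
*Let $\xi_1,\xi_2$ be a regular sequence of degrees $d_1,d_2$. Then $\xi_1,\xi_2$ have a single common zero $p$, and no element of even degree outside $(\xi_1,\xi_2)$ vanishes at $p$. For any such element $\xi_3$ of degree $d_3$,*
$$S=\mathbb C[\xi_1,\xi_2,\xi_3,z]/(z^2-f(\xi_1,\xi_2,\xi_3)),\qquad\deg z=e.$$

*Proof.* The ring $B=S/(\xi_1,\xi_2)$ has $\dim B_{2m}=1$ for large $m$. Since $L$ is invertible, $\operatorname{Proj}B$ is a reduced point $p$. Since $B$ has positive depth, $B_{2m}$ injects into $L^m|_p$. So $\xi_1,\xi_2,\xi_3$ is a system of parameters, and $S$ is free over $\mathbb C[\xi_1,\xi_2,\xi_3]$. The Hilbert series gives a basis $1,z$. Complete the square. ∎

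**Lemma 2 (a zero divisor gives a K3 surface).** *Let $0\ne x\in R_1$ be a zero divisor. Then $X$ has two components, and $x$ vanishes on exactly one of them, say $X_1$. Let $S$ be the $S_2$-fication of the coordinate ring of the other, $X_2$. Then the ideal of $X_1$ is $xS$, the ring $S/(x)$ is a domain, and $\operatorname{Proj}S$ is a singular K3 surface of one of two kinds:*
$$\begin{aligned}
\text{(D)}\quad&S=\mathbb C[x,y_0,y_1,z]/(z^2-f_{10}(x,y_0,y_1)),&&\text{weights }1,2,2,5;\\
\text{(E)}\quad&S=\mathbb C[x,t,v,u]/(u^2-f_{12}(x,t,v)),&&\text{weights }1,1,4,6.
\end{aligned}$$

*Proof.* Each component contributes a positive integer to $L\cdot K_X=2$. So there are two components, each contributing 1. They meet in a curve $\Gamma$, since $X$ is connected and $S_2$. On the normalisation of $X_2$ the divisor of $x$ has degree 1 and contains the preimage of $\Gamma$. Hence $\Gamma$ is irreducible of degree 1, and $x|_{X_2}$ vanishes simply along $\Gamma$ and on no other curve.

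Let $J$ and $\mathfrak p$ be the ideals of $X_1$ and $X_2$. Then $J=\operatorname{Hom}_R(R/\mathfrak p,R)$ is $S_2$. Since $X$ is generically nodal along $\Gamma$, we have just shown that $x$ generates $J$ in codimension one. Hence $J=xS$, and
$$\omega_S=\operatorname{Hom}_R(S,R(1))=J(1)\cong S.$$
The ring $S/(x)$ has no embedded primes and is reduced at its only minimal prime, so it is a domain. Put $Y=\operatorname{Proj}S$ and $\Delta=\operatorname{Proj}S/(x)$. The surface $Y$ is integral and Gorenstein with $\omega_Y\cong\mathcal O_Y$. It is slc because its conductor is part of the conductor of $X$.

The sequences $0\to\mathcal O_Y(n-1)\to\mathcal O_X(n)\to\mathcal O_{X_1}(n)\to0$ for $n\le0$ give $H^1(\mathcal O_Y(n))=0$ for $n<0$. By duality this holds for all $n\neq0$. Also $q=h^1(\mathcal O_Y)$ is even, because Serre duality makes the cup product on $H^1(\mathcal O_Y)$ a nondegenerate alternating form.

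Put $d=\dim S_1\ge1$. On each parity class, $\chi(\mathcal O_Y(n))$ is a polynomial with leading term $n^2/4$, and it is even in $n$ by duality. Therefore
$$\dim S_{2m}=m^2+2-q\quad(m\ge1),\qquad \dim S_{2m+1}=m^2+m+d\quad(m\ge0).\tag{1}$$
Restricting to $\Delta$ gives $h^0(\mathcal O_\Delta(1))=d-1+q$ and $h^0(\mathcal O_\Delta(2))=3-q-d$. Since $\Delta$ is integral, the first number is at most the second: multiply by a nonzero section if there is one. So $d+q\le2$, which forces $q=0$ and $d\in\{1,2\}$.

Thus $S$ is CM, and (1) is the Hilbert function of (D) if $d=1$ and of (E) if $d=2$. Since $S/(x)$ is a domain, $x$ extends to a regular sequence as in Lemma 1. ∎

**Lemma 3 (a fixed curve).** *Suppose $\operatorname{Sym}^2R_1\to R_2$ is injective. Let $t,x$ be a basis of $R_1$ such that $t$ is a nonzerodivisor and $x$ is a zero divisor modulo $t$. Then:*

1. *$R/(t)$ is reduced, and $C=\{t=0\}$ is a union of two integral curves $F,M$ of degree 1, with $x$ vanishing on $F$ but not on $M$;*
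2. *some $y\in R_2$ vanishes on $M$ but not on $F$;*
3. *the restriction $R_{2m}\to H^0(M,L^m)$ has rank $m$ for $m\ge2$.*

*Proof.* The ring $R/(t)$ is Gorenstein, $C$ has degree 2, and $\omega_C=L|_C$. If $C$ were irreducible, its generic local ring would have length at most 2. Then $x^2=0$ in $R/(t)$, contrary to the injectivity. So $C$ has two components, each of degree and multiplicity 1. This proves (1).

Duality gives
$$0\to\omega_F\to\omega_C\to L|_M\to0,\tag{2}$$
and the same sequence with $F$ and $M$ exchanged. Since $\chi(\omega_C)=1$, it follows that $p_a(F)=p_a(M)$. This genus is positive, because $0\ne x^2\in H^0(\omega_M)$. It is at most 1, because $H^0(\omega_F)\oplus H^0(\omega_M)$ lies in the two-dimensional space $H^0(\omega_C)=(R/(t))_2$.

A generator of $H^0(\omega_F)$ lifts to the required $y$. Twisting (2) by $L^{m-1}$ proves the last statement. ∎

## 4. The classification

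Binary quadratic forms factor. So $\operatorname{Sym}^2R_1\to R_2$ has a kernel exactly when two nonzero elements of $R_1$ have product zero. This leaves three cases.

### 4.1. No nonzero element of $R_1$ is a zero divisor: type A

We claim that a basis $t,x$ of $R_1$ is a regular sequence. Otherwise Lemma 3 gives $y$ with $R_2=\langle t^2,tx,x^2,y\rangle$ and $xy\in tR_2$. We can rewrite this relation as
$$\ell\,(y-Q(t,x))=\delta t^3,\qquad \ell=x-\gamma t,$$
with $Q$ quadratic and $\gamma,\delta\in\mathbb C$. Since $\ell$ is a nonzerodivisor, $\delta\ne0$. So $t$ is a nonzero nilpotent in $R/(\ell)$. This contradicts Lemma 3(1) for the basis $\ell,t$.

By Lemma 1, $R=\mathbb C[t,x,y,z]/(z^2-f_{10}(t,x,y))$. This is **type A**. Conversely, by adjunction, every slc hypersurface of this form is a 2-Gorenstein I-surface.

In the other two cases $K_X^2$ equals $\frac12$ on each component, so $X$ is not Gorenstein.

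### 4.2. A relation $x_1x_2=0$ with $x_1,x_2\in R_1$ nonzero: types DD and DE

Apply Lemma 2 to $x_1$ and $x_2$. We obtain rings $S',S''$, with invariants $d',d''$, and an inclusion $R\subset S'\times S''$. Put
$$G'=S'/(x_1),\qquad G''=S''/(x_2),\qquad G=R/(x_1S'\oplus x_2S'').$$
If $(r',r'')\in R$ and $r'\in x_1S'$, then $(0,r'')\in R$, so $r''\in x_2S''$. Hence $G\subset G'$, and likewise $G\subset G''$. These extensions are finite and birational, so the three domains have the same normalisation $N$.

The fibre product $S'\times_NS''$ is finite over $R$ and agrees with it in codimension one. Since $R$ is $S_2$, they are equal, and $G=G'\cap G''$. By (1),
$$G_1=0,\qquad\dim G_{2m}=m+3-d'-d'',\qquad\dim G_{2m+1}=m-1\quad(m\ge1).\tag{3}$$
Since $\Gamma$ has degree 1, we have $\dim N_2\le2$, and hence $\dim N_1\le1$.

*Both rings of kind* (E). Then $G'_1=N_1=G''_1\ne0$, which contradicts $G_1=0$.

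*Both rings of kind* (D). By (1) and (3), $G=G'=G''$. Choosing matching generators in $S'$ and $S''$ gives
$$R=\mathbb C[x_1,x_2,y_0,y_1,z]/(x_1x_2,\ z^2-f_{10}(x_1,x_2,y_0,y_1)).$$
This is **type DD**. The bicanonical map $(x_1^2:x_2^2:y_0:y_1)$ is a double cover of two planes.

*$S'$ of kind* (D) *and $S''$ of kind* (E). Let $t$ span $G''_1$, and write $G'_2=N_2=\langle t^2,s\rangle$. Both $G'$ and $\mathbb C[t,s]$ are finite of degree two over $\mathbb C[t^2,s]$. So $N=\mathbb C[t,s]$, and $z\in G'$ equals $tr$ for some $r\in N_4$.

By (1) and (3), $G$ and $G'$ agree in odd degrees. So $tr$ and $tsr$ lie in $G''$. Elements of odd degree in $G''$ are divisible by $t$ in $G''$, so $r,sr\in G''$.

By Lemma 1, $v$ and $u$ do not vanish at $t=0$, so they have degrees 2 and 3 in $s$. Thus $t^4s\notin G''_6=\langle t^6,t^2v,u\rangle$, and so $r\notin\mathbb Ct^4$. We may therefore choose $v=r$. After rescaling, and adding a multiple of $t^2$ to $s$, we have $r=s^2-\epsilon t^4$. Since $(sr)^2\in\mathbb C[t,v]$, we may take $u=sr$. We obtain **type DE**:
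$$\begin{aligned}
S'&:\ z^2=y_0(y_1^2-\epsilon y_0^2)^2+x_1^2\,g_8(x_1,y_0,y_1),\\
S''&:\ u^2=v^2(v+\epsilon t^4)+x_2\,k_{11}(x_2,t,v),
\end{aligned}\tag{4}$$
$$R=S'\times_{\mathbb C[t,s]}S'',\qquad
\begin{aligned}(x_1,y_0,y_1,z)&\mapsto(0,t^2,s,tr),\\(x_2,t,v,u)&\mapsto(0,t,r,sr).\end{aligned}\tag{5}$$

### 4.3. A zero divisor $x\ne0$, but no quadratic relation: types B and H

Use the notation of Lemma 2, and complete $x$ to a basis $t,x$ of $R_1$. The map $R_1\to S_1$ is injective, so $S$ is of kind (E). The element $t$ vanishes on neither component, so it is a nonzerodivisor. Lemma 3 applies, with $F=X_1\cap C$ and $M\subset X_2$.

**The two components.** The restriction of $R_{2m}$ to $M$ factors through its image in $(S/(t))_{2m}$, a space of dimension $m$. By Lemma 3(3), $R$ surjects onto $S/(t)$ in degrees 4 and 6. Hence $R\to S$ is surjective.

Let $I$ be its kernel. The ideal of $X_1$ is now $(x)$, so $A=R/(x)$ is a domain. Regard $I$ as an ideal of $A$. Then
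$$A/I=S/(x)=:G,\qquad R=A\times_GS.$$
Since $R$ and $S$ are CM of dimension 3, so is $I$. Dualising $0\to I\to R\to S\to0$ shows that $A\cong\operatorname{Hom}_R(I,R)$ is CM. Moreover $\omega_A=\operatorname{Hom}_R(A,R(1))=I(1)$. If $h_S$ is the Hilbert series of $S$, those of $A$ and $I$ are
$$h-\tau h_S=\frac{1+\tau^3+\tau^5+\tau^6}{(1-\tau)(1-\tau^2)(1-\tau^4)},\qquad h-h_S=\frac{\tau^2+\tau^3+\tau^5+\tau^8}{(1-\tau)(1-\tau^2)(1-\tau^4)}.$$

Let $y$ span $I_2$. It vanishes on $M$. It does not vanish on $F$, since otherwise $y\in tR_1$, whereas $I$ is prime and $I_1=0$. So $y$ has just one zero on $F$, namely the point $p=\{x=t=0\}$ of $X_2$. Lift $v,u$ from $S$ to $R$. Neither vanishes at $p$, by Lemma 1.

Therefore $A$ is free over $P=\mathbb C[t,y,v]$, with a basis $1,w,z,u$ of degrees $0,3,5,6$. Subtracting polynomials in $t,v$, we may assume $w,z\in I$. Then $I$ has $P$-basis $y,w,z,yu$.

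**Two equations.** Since $I$ is a canonical module, the socle of $I/(t,y,v)I$ is one-dimensional. It is spanned by the top-degree element $yu$. So $z$ is not in the socle, and for degree reasons $wz\ne0$ in this quotient. Hence $y,w,z,wz$ is also a $P$-basis of $I$.

Modulo $t$, elements of even degree in $I$ are multiples of $y$. Write $w^2\equiv ya_4$, $wz\equiv ya_6$ and $z^2\equiv ya_8$. We have just seen that $a_6$ involves $u$, so $a_6(p)\ne0$. Since $a_4a_8\equiv a_6^2$, also $a_4(p)\neq0$.

Now $I_6=yA_4\oplus\langle t^3w,tz\rangle$. The coefficient of $y$ in $w^2$ is nonzero at $p$, so we may take it as our $v$. This does not change the ideal $(t,y,v)$ of $A$, so the bases above remain bases. We get the relation
$$f_6=w^2-yv+\alpha t^3w+\beta tz,\qquad\alpha,\beta\in\mathbb C.$$
Expressing $z^2$ in the basis $y,w,z,wz$ gives a relation $f_{10}\in\mathfrak n:=(y,w,z)$ that is monic in $z$. The subring $A'=\mathbb C[t,v]+I$ has $P$-basis $1,w,z,wz$. So
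$$A'=\mathbb C[t,y,w,v,z]/(f_6,f_{10}).$$
This ring determines $A$, because $A=\operatorname{End}(\omega_A)=\operatorname{End}(I)$.

**The dichotomy.** The extension $A'\subset A$ is finite and birational, but $A'/I\subset A/I$ has degree two. So $A'$ is singular at the prime $I$. This means that the classes of $f_6$ and $f_{10}$ in the free $\mathbb C[t,v]$-module $\mathfrak n/\mathfrak n^2$ are linearly dependent. The class of $f_6$ has coordinates $(-v,\alpha t^3,\beta t)$. There are two possibilities.

* **Type B:** $\alpha=\beta=0$. Then $f_{10}\in(y)+\mathfrak n^2$.
* **Type H:** $(\alpha,\beta)\ne(0,0)$. The coordinates are then coprime. After subtracting a multiple of $f_6$, we have $f_{10}\in\mathfrak n^2$.

The distinction is intrinsic: type B means $I_3\cdot I_3\subset yA$. In both types $G$ has an equation $u^2=e_{12}(t,v)$, and $S$ has an equation
$$u^2=e_{12}(t,v)+x\,k_{11}(x,t,v).\tag{6}$$
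The elements $t,x,y,w$ are minimal generators of $R$, and $xy$, $xw$ are minimal relations with a common factor. So $R$ is not a complete intersection.

**Explicit equations when $\beta=0$.** Put $w'=w+\alpha t^3$. Complete the square, so that $f_{10}=z^2-\varphi(t,y,w,v)$. In type H we have $\varphi\in(y,w)^2$. In type B we can write $\varphi=y\,g_8(t,y,w,v)$, using $f_6$.

In both cases there are polynomials $\varphi'\in(y,w)$ and $\varphi''$ such that
$$(w',v)=\rho\,(y,w)\quad\Longrightarrow\quad\varphi'=\rho\varphi,\quad\varphi''=\rho^2\varphi.$$
In type B take $wg_8$ and $vg_8$. In type H, write $\varphi$ as a quadratic form in $(y,w)$ and replace one, then both, of its arguments by $(w',v)$. This is the "rolling factors" device of Dicks and Reid [Re].

Take $\rho=w'/y$. The element $u=\rho z$ multiplies $I$ into $I$, does not lie in $A'$, and has square $\varphi''$. So it can serve as our $u$, and $A$ is presented by
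$$\operatorname{rk}\begin{pmatrix}y&w&z\\w'&v&u\end{pmatrix}\le1,\qquad z^2=\varphi,\quad zu=\varphi',\quad u^2=\varphi''.\tag{7}$$
These relations suffice, since modulo them $1,w,z,u$ span over $P$.

In type B, substitute $(y,w,v,z,u)=(a^2,ab,b^2,ac,bc)$. This identifies $X_1$ with the quotient of the octic
$$\{c^2=g_8(t,a^2,ab,b^2)\}\subset\mathbb P(1,1,2,4)$$
by $(t,a,b,c)\mapsto(t,-a,-b,-c)$. The involution negates the 2-form and fixes only the four coordinate points of the ambient space. As in Lemma 2, $X_1$ is slc, and hence so is the octic. Thus $X_1$ is a singular Enriques surface. For general $g_8$ the octic has just two $A_1$ points and the involution acts freely on it.

## 5. Existence and dimensions

### 5.1. The families

In each type, the coefficients of the equations range over an affine space $V$. For type H we temporarily allow $\alpha=\beta=0$. We check that they define a flat family of rings with Hilbert series $h$ over all of $V$.

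This is clear for A and DD. For DE we have $G'=\mathbb C[t^2,s]+rN$ and $G''=\mathbb C[t]+rN$. Their intersection $\mathbb C[t^2]+rN$ has the dimensions (3) for every $\epsilon$.

For B and H, start from $A'$ and $I=(y,w,z)$. Define $A=\operatorname{Hom}_{A'}(I,A')$, as in unprojection [PR]. Since $\omega_{A'}=A'(1)$ and $A'/I=\mathbb C[t,v]$, duality shows that $A$ is CM, that $\omega_A=I(1)$, and that
$$A/A'\cong\operatorname{Ext}^1_{A'}(A'/I,A')\cong\mathbb C[t,v](-6).$$
All of this is compatible with base change on $V$. The ring $A'$ is singular at $I$, so $I$ is not invertible there. Hence $AI\subset I$, and $A=\operatorname{End}(I)$ is a ring. Over $V$, fix a $\mathbb C[t,v]$-basis $1,u$ of $G=A/I$ with $u^2\in\mathbb C[t,v]$. Define $S$ by (6). Then $A\times_GS$ has Hilbert series $h$.

### 5.2. Stable members exist

A graded ring $R$ with Hilbert series $h$ is the canonical ring of a 2-Gorenstein I-surface exactly when the following hold.

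* (a) $R$ is $S_2$ and $\omega_R\cong R(1)$.
* (b) The stabilisers of $\mathbb C^*$ on the punctured cone lie in $\{\pm1\}$, and are trivial over all but finitely many points of $\operatorname{Proj}R$.
* (c) $\operatorname{Proj}R$ is slc.

Indeed, (a) and (b) give $\mathcal O(n)=\omega^{[n]}$ with $\mathcal O(2)$ invertible. Such a ring is Gorenstein by §3. So (a) and (b) persist in nearby fibres, and the identity $\mathcal O(n)=\omega^{[n]}$ holds in the family. By (F2), the three conditions define an open set $V^\circ\subset V$ with a morphism to $\overline{\mathfrak M}$.

It remains to give one point of each $V^\circ$.

* A: the smooth surface $z^2=t^{10}+x^{10}+y^5$.
* DD: $f_{10}=y_0^5+y_1^5+x_1^{10}+x_2^{10}$.
* DE: $\epsilon=1$, $g_8=x_1^8$, $k_{11}=x_2^{11}$.
* B and H: $\alpha=\beta=0$, $g_8=v^2+t^4v+y^4$, $k_{11}=x^{11}$.

The last point lies in both parameter spaces, since $yg_8\equiv(v+t^4)w^2+y^5$ modulo $f_6$. By openness it yields surfaces of type H, both with $\beta=0$ and with $\beta\ne0$.

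We check the three reducible examples together. Condition (b) is read off from the degrees of the generators that do not vanish at a point. Each ring is the kernel of a map from a product of two CM rings to a two-dimensional domain, so it is $S_2$.

Each component, after replacing the Enriques component by its octic cover, has an equation $\psi=\xi^m$. Here $\xi=0$ is the gluing divisor, $\psi$ does not involve $\xi$, and $\{\psi=0\}$ has normal crossings away from the vertex. So the punctured cone with this divisor is locally either a smooth pair or the toric pair $(\{\eta_1\eta_2=\xi^m\},\{\xi=0\})\times\mathbb C$. Such pairs are log canonical, and so are their quotients by actions that are free in codimension one.

The log canonical module of each component is free on a generator of degree $-1$. The residues of the two generators are proportional. In types DD and B both generate $\omega_G$, and in type DE both are constant multiples of $dt\wedge ds/r$. The gluing is generically nodal, so $\omega_R$ consists of the pairs of logarithmic forms with opposite residues. Hence $\omega_R\cong R(1)$. This proves (a) and (c).

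### 5.3. Dimensions

Each type is therefore nonempty and irreducible. The fibre of $V^\circ\to\overline{\mathfrak M}$ over $[X]$ is the set of choices made in §4, modulo the free action of the graded automorphism group of $R$. That group has dimension 1 by (F2). So the number of moduli is (coefficients) − (choices) + 1.

| Type | Coefficients | Choices | Moduli |
|---|---|---|---|
| A | $f_{10}$: 36 | $(t,x)$: 4; $y$: 4; $z$: 1 | 28 |
| DD | $f_{10}$ modulo $x_1x_2$: 36 | $(x_1,x_2)$: 2; $(y_0,y_1)$: 8; $z$: 1 | 26 |
| DE | $\epsilon$: 1; $g_8$: 15; $k_{11}$: 24 | $(t,s)$ in $N$: 2; $(x_1,x_2)$: 2; lifts of $y_0,y_1,t,v$: 1, 1, 1, 4 | 30 |
| B | $g_8$ modulo $f_6$: 13; $k_{11}$: 24 | $t$: 2; $x$: 1; $y$: 1; $w$: 2; $v$: 4; $z$: 1 | 27 |
| H | $(\alpha,\beta)$: 2; $f_{10}$: 19; $k_{11}$: 24 | $t$: 2; $x$: 1; $y$: 1; $w$: 2; $v$: 4; $z$: 5; $f_{10}$: 3 | 28 |

In the last two rows, $f_6$ determines $v$ in $A$, and its lift to $R$ can be changed by $xS_3$. The element $u$ was fixed in §5.1. In type B, completing the square determines $z$ up to a scalar. In type H, $z$ is a general element of $I_5$, and $f_{10}$ can be changed by $\langle t^2y,y^2,tw\rangle f_6$.

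Surfaces with canonical singularities are Gorenstein, so the closure of type A is the Gieseker component. A surface of type A is non-Gorenstein exactly when it contains $(0:0:1:0)$, that is, when $f_{10}$ has no $y^5$ term. This hyperplane in $V$ gives an irreducible divisor $\mathfrak D_A$. Its general member is smooth elsewhere by Bertini. At that point it is $\{z^2=tx\}/\pm1$, which is the singularity $\frac14(1,1)$.

## 6. Smoothability and components

**Type DD is smoothable.** Replace $x_1x_2=0$ by $x_1x_2=\lambda y_1$. For small $\lambda\neq0$ the fibre has type A.

**Type B, and type H with $\beta=0$, are smoothable.** We first arrange that
$$k_{11}=l_1x+l_2\,\alpha t^3+l_3v,\qquad l_i\in\mathbb C[x,t,v].$$
This is automatic if $\alpha\ne0$. In type B it suffices, by irreducibility, to treat a general surface. Then $t^8$ occurs in $g_8$, and adding a multiple of $xt^3$ to $v$ removes $t^{11}$ from $k_{11}$.

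Put $\kappa=l_1x+l_2w'+l_3v$ and consider the family
$$\operatorname{rk}\begin{pmatrix}\lambda&y&w&z\\x&w'&v&u\end{pmatrix}\le1,\qquad
\begin{aligned}z^2&=\varphi+\lambda(l_1\lambda+l_2y+l_3w),\\ zu&=\varphi'+\lambda\kappa,\\ u^2&=\varphi''+x\kappa.\end{aligned}\tag{8}$$
For $\lambda\ne0$, the second row is $\rho=x/\lambda$ times the first. This eliminates $w,v,u$. The last two equations become $\rho$ and $\rho^2$ times the first, which has the form $z^2=f_{10}(t,x,y)$.

The fibre $R^0$ at $\lambda=0$ surjects onto $R$. By (7), $R^0/(x)=A$. Since $y,w,z$ annihilate $x$, the module $xR^0$ is a quotient of $S(-1)$. Comparing Hilbert series gives $R^0=R$. All fibres thus have Hilbert series $h$, so the family is flat. By §5.2 it deforms $X$ to type A.

**Type H with $\beta\ne0$ is not smoothable.** Let $W=R_2R_4+R_3R_3\subset R_6$. In a family the spaces $R_n$ form vector bundles, so $\dim W$ cannot increase under specialisation. In type A, $W=\mathbb C[t,x,y]_6$ has dimension 16.

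In type H, $W$ contains $xS_5$, of dimension 8. Its image in $A=R/(x)$ contains $P_6\oplus wP_3$, also of dimension 8. If $\beta\ne0$, the relation $f_6$ shows that this image contains $tz$ as well. So $\dim W\ge17$.

The smoothable surfaces of type H are therefore exactly those with $\beta=0$. They form an irreducible family of dimension 27.

**Type DE is not smoothable.** Suppose $X$ is the special fibre of a stable family over a discrete valuation ring, with generic fibre of type A. By (F2), the involution $z\mapsto-z$ extends to the family and acts on its canonical ring. After multiplying by $(-1)^n$ in degree $n$ if necessary, this action is trivial in degrees at most 4 and nontrivial in degree 5. The eigenspaces have constant rank. So we get an involution $\sigma\ne1$ of $R$ that is trivial in degrees at most 4.

As $\sigma$ fixes $x_1$ and $x_2$, it acts on $S'$, $S''$ and $N$. It fixes $x_1S'_2$ and $x_2S''_1$ pointwise, so it fixes $s$ and $t$ in $N$. It is therefore trivial on $S'/(x_1)$ and $S''/(x_2)$. The anti-invariant part of $S'$ then equals $x_1$ times itself, so it is zero. The same holds for $S''$. Hence $\sigma=1$, a contradiction.

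**Components.** The 2-Gorenstein locus is open in $\overline{\mathfrak M}$. We have shown that it is covered by the closures of types A, H and DE, which are irreducible of dimensions 28, 28 and 30. The first two are distinct. Neither lies in the third, because non-injectivity of $\operatorname{Sym}^2R_1\to R_2$ is a closed condition. So all three are irreducible components. This completes the proof of the Theorem. ∎

**Remark 1.** The same families give the two incidences recorded in [CFPR]. In type DD, choose coordinates so that $y_0^5$ does not occur in $f_{10}$. The deformation above then lies in $\mathfrak D_A$.

In type B, suppose that $y^4$ does not occur in $g_8$. The general such octic has one further node, away from the gluing curve, so the check of §5.2 still applies. These surfaces form a locus of dimension 26, and (8) deforms its general member inside $\mathfrak D_A$.

**Remark 2.** The gap in [CFPR] is in its §5.2. There it is asserted that the matrix $\left(\begin{smallmatrix}0&y&w&z\\x&w&v&u\end{smallmatrix}\right)$ of a canonical curve cannot change when it is lifted to the surface. Equations (8), with $\lambda=0$ and $\alpha\ne0$, change one entry $w$ to $w+\alpha t^3$.
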